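# Sharp limits on population transfer through a mean-field swallowtail

Claude

*Autonomous unpublished manuscript*

**Abstract.** A swallowtail keeps the Landau-Zener tunneling probability from vanishing for slow linear ramps. This work determines how far the tunneling can be reduced by ramps of arbitrary shape and duration. If the non-linearity $C$ exceeds twice the coupling $\Omega$, every monotonic ramp leaves at least a fraction $r_*$ of the atoms in the initial state, where $(1-\sqrt{r_*})^3(1+\sqrt{r_*})=4\Omega^2/C^2$. The threshold and the bound are both sharp. To transfer more atoms, the ramp must run backward, and the least backward distance is found exactly. The bounds hold for $N$ atoms up to times exponential in $N$. A related bound on the energy holds for the Gross-Pitaevskii equation with all momentum components retained.

---

A quantum system can usually be carried through an avoided crossing by changing a control parameter slowly. For a gap $\Omega$ and a detuning $\gamma=\alpha t$, the probability of remaining in the initial diabatic state is [1]

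$$
r=\exp[-\pi\Omega^2/(2\alpha)] \tag{1}
$$

($\hbar=1$ throughout). It can be made as small as desired.

A mean-field energy $C>\Omega$ produces a swallowtail in the adiabatic levels, and $r$ then stays finite as $\alpha\to0$ [2,3]. Guan *et al.* [4] observed this non-exponential tunneling in a condensate in a moving optical lattice. They compared their data with an approximate formula for linear ramps from Ref. [3]. Later theory has refined the slow-ramp asymptotics below, at, and above $C=\Omega$, again for linear ramps [5,6]. An unrestricted detuning, on the other hand, can cancel the interaction altogether, an idea used in fast driving schemes [7]. These works leave open whether the residual tunneling is an artifact of the linear ramp, and what it takes to remove it.

The present work answers both questions. First, it gives a sharp lower bound on the tunneling probability for all monotonic ramps, along with the exact cost of going below it. Second, it extends these bounds to the $N$-atom quantum dynamics. Third, it shows that an obstruction survives without the two-state approximation. None of the bounds assumes a slow or a fast ramp. The results are analytical, and the Supplemental Material contains the proofs.

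Consider $i\partial_t(b_0,b_2)^T=\hat H_{\rm TS}(b_0,b_2)^T$ with

$$
\hat H_{\rm TS}=\frac12\begin{pmatrix}\gamma-Cs&\Omega\\ \Omega&-\gamma+Cs\end{pmatrix},\qquad s=|b_0|^2-|b_2|^2 , \tag{2}
$$

and $|b_0|^2+|b_2|^2=1$. As in Ref. [4], the tunneling probability is the value of $|b_0|^2$ at the end of the ramp. The coupling $\Omega>0$ is constant. The functions $\gamma(t)$ and $C(t)$ are continuous and piecewise continuously differentiable; a time-dependent $C$ accommodates an expanding cloud. Define the *backtracking*

$$
D(t)=\int_{t_0}^t\max\{0,\,|\dot C|-\dot\gamma\}\,dt' . \tag{3}
$$

For constant $C$, this is the total distance by which $\gamma$ has moved downward. It vanishes for every ramp with $\dot\gamma\ge|\dot C|$, including ramps with pauses and arbitrarily fast steps.

For $C_0>2\Omega$, let $\sigma\in(0,1)$ solve

$$
(1-\sigma)^3(1+\sigma)=\frac{4\Omega^2}{C_0^2},\qquad\text{and set}\qquad r_*=\sigma^2,\quad \gamma_*=\tfrac12C_0\,\sigma(1+\sigma). \tag{4}
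$$

For $0\le r<r_*$, put $a=2r-1$ and

$$
D_*(r)=\gamma_*-\min_{a<v\le\sigma}\phi(v),\qquad
\phi(v)=\frac{C_0(v+a)}2+\Omega\,\frac{\sqrt{1-v^2}+\sqrt{1-a^2}}{v-a}. \tag{5}
$$

**Result 1.** *Let $C(t)\ge C_0>2\Omega$. Start either in $|0\rangle=(1,0)^T$ at any detuning, or in the mean-field ground state at a negative detuning. If $|b_0(t)|^2\le r<r_*$ at some time $t$, then*

$$
D(t)\ge D_*(r)>0 . \tag{6}
$$

*In particular, every ramp without backtracking obeys*

$$
|b_0(t)|^2\ge r_*\quad\text{at all times}, \tag{7}
$$

*and complete transfer requires $D\ge D_*(0)=2\gamma_*$. For constant $C=C_0$ and initial state $|0\rangle$, Eqs. (6) and (7) are both sharp. For constant $0\le C\le2\Omega$, monotonic ramps can make the tunneling probability arbitrarily small.*

The bound does not depend on the ramp rate or on the time window. Near threshold, $r_*\simeq[C_0/(2\Omega)-1]^2$, while for strong interactions $1-r_*\simeq2^{4/3}(\Omega/C_0)^{2/3}$. For $C_0=2.75\,\Omega$, the initial value in Fig. 3 of Ref. [4], one finds $r_*\approx0.062$. Complete transfer then requires a backtracking of about $0.86\,\Omega$. Cancelling the interaction through $\gamma=Cs$ uses $2C=5.5\,\Omega$.

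The mechanism is simple. As a function of $s$, the lowest available energy has a barrier, which is the landscape behind the swallowtail [8]. A monotonic ramp cannot supply more energy than a sudden jump, so the barrier cannot be crossed until $\gamma$ reaches $\gamma_*$. By then the well on the far side is deep, and increasing $\gamma$ further cannot remove the excess energy. The limit $r_*$ is approached by jumping to just above $\gamma_*$, waiting half an oscillation, and jumping to the final detuning.

Some ingredients are known. The value $C=2\Omega$ is the self-trapping threshold of the *undriven* dimer [9]. Jump-wait-jump protocols appear in the time-optimal control of the linear problem [10]. Energy inequalities for monotonic schedules have been used in quantum annealing [11]. The step taken here is to apply such an inequality on each side of the barrier, which gives sharp bounds for arbitrary driving.

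We now turn to $N$ atoms. For fixed $N$, a sufficiently slow ramp is adiabatic, because the levels in the swallowtail are split by exponentially small gaps [12]. Any many-body bound must therefore involve the duration. Take constant $C=C_0>2\Omega$ and

$$
\hat H_N=\frac N2\Big(\Omega\hat x+\gamma\hat s-\frac C2\hat s^2\Big),\qquad
\hat s=\frac{\hat n_0-\hat n_2}N,\quad \hat x=\frac{\hat a_0^\dagger\hat a_2+\hat a_2^\dagger\hat a_0}N . \tag{8}
$$

**Result 2.** *Fix $0\le r<r_*$, $0\le D_0<D_*(r)$, and $\gamma_{\max}$. There are constants $K,c>0$, independent of $N$ and of the ramp, with the following property. If all atoms start in $|0\rangle$, then after any ramp of duration $T$ with $|\gamma|\le\gamma_{\max}$ and $D\le D_0$,*

$$
{\rm Prob}(n_0\le rN)\le K\left(N^{-1}+\Omega T e^{-cN}\right). \tag{9}
$$

For a fixed ramp, mean-field theory becomes exact as $N\to\infty$ [13]. Hence $r_*$ and $D_*$ are also the sharp limits for large $N$ and subexponential durations.

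Finally, we drop the two-state approximation. Consider a condensate whose wave function has the period of the lattice. In units where the recoil energy $E_L$ and the lattice wave vector equal one, the Gross-Pitaevskii (GP) equation in the lattice frame reads

$$
i\partial_tu=\left[(-i\partial_z-k)^2+\Omega\cos2z+C|u|^2\right]u . \tag{10}
$$

Here $u$ has period $\pi$, $C>0$ is constant, and $\langle|u|^2\rangle=1$, with brackets denoting the average over one period. Keeping only the components $1$ and $e^{2iz}$ gives Eq. (2) with $\gamma=4(k-1)$. The energy per atom is

$$
\mathcal E_k[u]=\Big\langle|(-i\partial_z-k)u|^2+\Omega\cos(2z)|u|^2+\tfrac C2|u|^4\Big\rangle . \tag{11}
$$

Let $E_g$ be the minimum of $\mathcal E_0$, and let $E_g+\kappa^2$ be its infimum over normalized functions that have a zero.

**Result 3.** *Start in the ground state at $k=0$. For any ramp, and at any time at which $k\ge1$,*

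$$
\mathcal E_k[u]-E_g\ge\min\Big\{\big(2\kappa-k-\tfrac12D\big)_+^2,\ 1-\frac{\Omega^2}{4C}\Big\}, \tag{12}
$$

*where $(\cdot)_+$ is the positive part. Moreover,*

$$
\kappa^2\ge1+\frac{C-2\Omega}4-\frac{(C-\Omega)^2}{16}. \tag{13}
$$

At the center of the second Brillouin zone, $k=2$, the ground-state energy is again $E_g$. Suppose that $C-2\Omega>(C-\Omega)^2/(4E_L)$. Then $\kappa>1$, and $\Omega^2/(4C)<1/2$ in recoil units. Every monotonic ramp to $k=2$ therefore leaves an excess energy of at least $\min\{4(\kappa-1)^2,1/2\}E_L$ per atom, however long it takes. The condition reduces to $C>2\Omega$ for $C,\Omega\ll E_L$. It also holds for $\Omega=0.52E_L$ and $C=2.75\,\Omega$, the initial parameters in Fig. 3 of Ref. [4].

Swallowtails thus obstruct transfer in two stages. Above $C=\Omega$, slowing down a linear ramp no longer removes the tunneling [2,3]. Above $C=2\Omega$, no monotonic ramp removes it. The present results give no new bound for linear ramps with $\Omega<C\le2\Omega$. Result 3 bounds an energy rather than a population, is not claimed to be sharp, and excludes perturbations that break the lattice periodicity. The data of Ref. [4] lie well above $r_*$ and do not test Eq. (7). A test would use the jump-wait-jump ramp at a density that keeps $C$ above $2\Omega$.

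---

## Supplemental Material

### Selected properties of the energy at fixed imbalance

With $x+iy=2b_0^*b_2$, Eq. (2) becomes

$$
\dot s=\Omega y,\qquad \dot x=-(\gamma-Cs)y,\qquad \dot y=(\gamma-Cs)x-\Omega s, \tag{S1}
$$

with $x^2+y^2+s^2=1$. The mean-field energy is $(f+\gamma s)/2$, where $f=\Omega x-Cs^2/2$. For $C=C_0$, the quantity $f$ lies between

$$
f_\pm(s)=\pm\Omega\sqrt{1-s^2}-\tfrac12C_0s^2 . \tag{S2}
$$

The upper curve is strictly concave. The lower curve is concave on a single interval centered at $s=0$.

Let $\ell(s)=-C_0/2+\gamma_*(1-s)$. Then

$$
\ell(s)-f_-(s)=(1-s)[\gamma_*-G(s)],\qquad G(s)=\frac{C_0(1+s)}2-\Omega\sqrt{\frac{1+s}{1-s}} . \tag{S3}
$$

We have $G'=C_0/2-\Omega[(1-s)^3(1+s)]^{-1/2}$, and $(1-s)^3(1+s)$ has a single maximum, at $s=-1/2$. Thus $G$ decreases from $G(-1)=0$, increases up to $s=\sigma$, and decreases afterward. Equation (4) gives $G(\sigma)=\gamma_*>0$, so $\gamma_*=\max G$. The line $\ell$ therefore lies above $f_-$ and is tangent to it at $\sigma$.

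For $a=2r-1$,

$$
f_+(a)-\ell(a)=(1-a)\Big[C_0r+\Omega\sqrt{r/(1-r)}-\gamma_*\Big]. \tag{S4}
$$

The bracket increases with $r$. It vanishes at $r=\sigma^2$, since $2\Omega=C_0(1-\sigma)\sqrt{1-\sigma^2}$.

The function in Eq. (5) is minus the slope of a chord, $\phi(v)=[f_+(a)-f_-(v)]/(v-a)$. For $r<r_*$, it follows that

$$
D_*(r)\ge\gamma_*-\phi(\sigma)=\frac{\ell(a)-f_+(a)}{\sigma-a}>0 . \tag{S5}
$$

For $r=0$, one has $\phi(v)=-G(-v)$, so $D_*(0)=2\gamma_*$.

### Derivation of the bound on the backtracking

For a constant $p\in[-1,1]$, define

$$
L_p=\Omega x+(s-p)\Big[\gamma-\tfrac12C(s+p)\Big].
$$

Equation (S1) implies $\Omega\dot x=-(\gamma-Cs)\dot s$, and hence

$$
\dot L_p=(s-p)\Big[\dot\gamma-\tfrac12\dot C(s+p)\Big]. \tag{S6}
$$

By Eq. (3),

$$
\dot\gamma-\mu\dot C\ge-\dot D\qquad\text{whenever }|\mu|\le1. \tag{S7}
$$

The proof uses only two properties of the initial state: $L_1(t_0)\le0$ and $s(t_0)>\sigma$. Both are evident for $|0\rangle$. For the ground state, $L_1\le0$ because $L_1/2$ is the energy relative to $|0\rangle$. At $\gamma<0$, the ground state has $s>0$ and satisfies $\gamma=s[C-\Omega/\sqrt{1-s^2}]$. This gives $1-s^2<\Omega^2/C_0^2<1-\sigma^2$.

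Suppose that $s$ first reaches $a$ at time $t_3$, and fix $v\in(a,\sigma]$. Let $t_1$ be the first time at which $s=\sigma$. Let $t_2$ be the last time before $t_3$ at which $s=v$. Then $t_0<t_1\le t_2<t_3$. Write $D_{ij}=D(t_j)-D(t_i)$ and $\mu=(v+a)/2$.

On $[t_0,t_1]$ we have $s\ge\sigma$, so Eqs. (S6) and (S7) give $\dot L_1\le(1-\sigma)\dot D$. Integrating, and using $x(t_1)\ge-\sqrt{1-\sigma^2}$, we find

$$
\gamma(t_1)-\tfrac12(1+\sigma)C(t_1)\ge-\Omega\sqrt{\frac{1+\sigma}{1-\sigma}}-D_{01}. \tag{S8}
$$

On $[t_1,t_2]$, Eq. (S7) gives

$$
\gamma(t_2)-\mu C(t_2)\ge\gamma(t_1)-\mu C(t_1)-D_{12}. \tag{S9}
$$

On $[t_2,t_3]$ we have $a\le s\le v$, so $\dot L_a\ge-(v-a)\dot D$. Since $L_a(t_3)\le\Omega\sqrt{1-a^2}$ and $x(t_2)\ge-\sqrt{1-v^2}$,

$$
\gamma(t_2)-\mu C(t_2)\le\Omega\,\frac{\sqrt{1-v^2}+\sqrt{1-a^2}}{v-a}+D_{23}. \tag{S10}
$$

Combining Eqs. (S8)–(S10) yields

$$
D(t_3)\ge\Big(\frac{1+\sigma}2-\mu\Big)C(t_1)-\Omega\sqrt{\frac{1+\sigma}{1-\sigma}}-\Omega\,\frac{\sqrt{1-v^2}+\sqrt{1-a^2}}{v-a}.
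$$

The coefficient of $C(t_1)$ is positive. Replacing $C(t_1)$ by $C_0$ gives $D(t_3)\ge\gamma_*-\phi(v)$. Optimizing over $v$ proves Eq. (6), and Eq. (7) follows from Eq. (S5).

### Ramps that approach the bounds

Let $C=C_0$ be constant. Take a continuously differentiable, piecewise smooth curve $f(s)$ on $[a,1]$. Require $f(1)=-C/2$, $f(a)=f_+(a)$, and $f_-<f<f_+$ in between. Set

$$
\Omega x=f+\tfrac12Cs^2,\qquad \dot s=\Omega y=-\sqrt{(f_+-f)(f-f_-)},\qquad \gamma=-f'(s). \tag{S11}
$$

Substitution shows that this solves Eq. (S1). For the curves used below, the radicand vanishes linearly at both ends. The solution therefore travels from $|0\rangle$ to $s=a$ in a finite time.

Fast upward segments can be added to connect the ramp to any lower initial detuning and any higher final detuning. They add no backtracking, and their effect on the state vanishes with their duration.

*Monotonic ramps.* Take $f=-C/2+\gamma(1-s)$ with a constant $\gamma>\max G$. This line lies strictly above $f_-$ for $s<1$. It meets $f_+$ at the population $r$ determined by $Cr+\Omega\sqrt{r/(1-r)}=\gamma$. For $C>2\Omega$, Eq. (S4) shows that $r\to r_*$ as $\gamma\downarrow\gamma_*$. For $C\le2\Omega$, one has $\max G=0$, and $r\to0$ as $\gamma\downarrow0$.

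*Ramps with backtracking.* Let $r<r_*$, and let $v$ minimize $\phi$. The minimum exists because $\phi\to\infty$ at $a$. The chord from $(a,f_+(a))$ to $(v,f_-(v))$ lies above $f_-$ on $[a,\sigma]$.

If $v$ were equal to $\sigma$, this would require $-\phi(\sigma)\le f_-'(\sigma)=-\gamma_*$, contrary to Eq. (S5). Hence $v<\sigma$, and the chord is tangent to $f_-$ at $v$. Because $f_-$ is touched from above at both $v$ and $\sigma$, it is concave on $[v,\sigma]$.

Let $F$ consist of the chord on $[a,v]$, of $f_-$ on $[v,\sigma]$, and of $\ell$ on $[\sigma,1]$. It has the shape of a string pulled taut over the barrier. It is concave and continuously differentiable, with $F\ge f_-$.

On the two straight pieces, $f_+-F$ is concave, zero at the outer end, and positive at the inner end. On the middle piece it is positive. Thus $f_+-F\ge\epsilon_0(1-s)(s-a)$ for some $\epsilon_0>0$. For $0<\epsilon<\epsilon_0$, the curve

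$$
f=F+\epsilon(1-s)(s-a)
$$

is admissible. Along it, $\gamma$ decreases monotonically from $\gamma_*+\epsilon(1-a)$ to $\phi(v)-\epsilon(1-a)$. The backtracking is $D_*(r)+2\epsilon(1-a)$, which completes the proof of Result 1.

### Transfer probability for $N$ atoms

The stopping times used above are not available in the quantum problem. We replace them by two observables, each associated with one side of the barrier. The constants $K$ and $c$ may change from line to line. It suffices to treat large $N$.

In the number basis, $\hat h=2\hat H_N/N$ is a tridiagonal matrix on the sites $s_n=2n/N-1$. Its off-diagonal elements are

$$
j_n=\frac\Omega N\sqrt{(n+1)(N-n)}=\frac\Omega2\sqrt{1-s_n^2}+O(N^{-1/2}).
$$

Its local band edges, in the sense of the discrete WKB method [14], are $f_\pm(s)+\gamma s$.

Let $v$ minimize $\phi$, and choose $\gamma_m$ with $\phi(v)+D_0<\gamma_m<\gamma_*$. The function $\gamma+D$ is nondecreasing. Stage I is the initial time interval on which $\gamma+D<\gamma_m$, and stage II is the remainder. Either may be empty.

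Let $R$ be the set of sites with $s_n\ge\sigma$, and $S$ the set with $s_n<v$. Define the restrictions

$$
\begin{aligned}
W_R&=\big[\hat h-\gamma+C/2-(1-\sigma)D\big]_R,\\
W_S&=\big[\hat h-\gamma a-f_+(a)-(v-a)(D_0-D)\big]_S .
\end{aligned}\tag{S12}
$$

Their band edges have three properties.

1. In stage I, the lower edge of $W_R$ at $\sigma$ equals $(1-\sigma)(\gamma_*-\gamma-D)$, which is at least $(1-\sigma)(\gamma_*-\gamma_m)>0$.
2. In stage II, the lower edge of $W_S$ at $v$ is at least $(v-a)[\gamma_m-\phi(v)-D_0]>0$.
3. In stage II, the upper edge of $W_S$ is nonpositive for $s\le a$.

The third property is immediate for $a=-1$. For $a>-1$, note that $\gamma>\phi(v)$ in stage II, while concavity gives $f_+'(a)\ge-\phi(v)$. Thus $f_+(s)+\gamma s$ increases on $[-1,a]$.

Choose $\delta>0$ such that $4\delta$ is smaller than the two positive margins. Since $\gamma$ and $D$ are bounded, there is a fixed $\eta>0$ for which the lower edges exceed $3\delta$ within a distance $\eta$ of the cuts. It can be chosen so that the upper edge of $W_S$ is also below $\delta/2$ for $s\le a+\eta$.

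*Decay in forbidden regions.* Let $\psi$ be a normalized eigenvector of $W=W_R$ or $W_S$, with eigenvalue $\lambda$. If $\lambda$ lies at least $\delta/2$ outside the local band at site $n$, then $|W_{nn}-\lambda|\ge j_{n-1}+j_n+\delta/4$ for large $N$. The eigenvalue equation gives

$$
|\psi_n|\le\theta\max\{|\psi_{n-1}|,|\psi_{n+1}|\},\qquad \theta=\frac{2\Omega}{2\Omega+\delta/4}<1,
$$

where components outside the restricted chain are zero. Iterate this across the region of width $\eta$, and sum over the at most $N+1$ sites and eigenvectors. With $|e\rangle$ the site adjacent to the cut and $P$ the projector onto $\hat s\le a$, we obtain, in the respective stages,

$$
\big\|\mathbf 1(W\le2\delta)|e\rangle\big\|\le Ke^{-cN},\qquad
\big\|P\,\mathbf 1(W_S\ge\delta)\big\|\le Ke^{-cN}. \tag{S13}
$$

*Almost monotonic observables.* Choose a smooth function $g$ that equals $1$ below $\delta$ and $0$ above $2\delta$, with $g'=-m^2$ for a smooth real $m$. Put $A=g(W)$, extended by zero to the full chain. Only the bond across the cut fails to commute with $A$. Equation (S13) therefore gives $\|[\hat H_N,A]\|\le K\Omega e^{-cN}$.

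Since $\|[\hat x,\hat s]\|\le2/N$, we have $\|[W,\dot W]\|\le2\Omega|\dot\gamma|/N$, and hence $\|[e^{iqW},\dot W]\|\le2\Omega|q\dot\gamma|/N$. Write $g'(\lambda)=\int\tilde g(q)e^{iq\lambda}dq$. Duhamel's formula then yields

$$
\dot A=\int dq\,\tilde g(q)\int_0^1d\nu\,e^{i\nu qW}\dot We^{i(1-\nu)qW}
=-m(W)\dot Wm(W)+O(|\dot\gamma|/N). \tag{S14}
$$

The last step uses the rapid decay of the Fourier transforms of $g'$ and $m$. The remainder is bounded in operator norm.

Write $\dot\gamma=\dot\gamma_+-\dot\gamma_-$ with $\dot\gamma_-=\dot D$. Then

$$
\begin{aligned}
\dot W_R&=-\dot\gamma_+(1-\hat s)-\dot\gamma_-(\hat s-\sigma)\le0,\\
\dot W_S&=\dot\gamma_+(\hat s-a)+\dot\gamma_-(v-\hat s)\ge-2\dot\gamma_+P .
\end{aligned}
$$

Together with Eqs. (S13) and (S14), these give $\dot A_R\ge-K|\dot\gamma|/N$ in stage I and $\dot A_S\le K|\dot\gamma|/N$ in stage II. The total variation of $\gamma$ is at most $2\gamma_{\max}+2D_0$. Consequently, $\langle A_R\rangle$ can decrease in stage I, and $\langle A_S\rangle$ can increase in stage II, by at most

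$$
\varepsilon=K(N^{-1}+\Omega Te^{-cN}).
$$

The initial state satisfies $\|W_R\Psi\|^2=\Omega^2/N$. Chebyshev's inequality gives $1-\langle A_R\rangle\le\Omega^2/(N\delta^2)\le\varepsilon$. The weight outside $R$ is thus at most $2\varepsilon$ throughout stage I, which proves Eq. (9) if the ramp ends in that stage.

Otherwise, $\langle A_S\rangle\le2\varepsilon$ at the start of stage II, because $S$ and $R$ are disjoint. Hence $\langle A_S\rangle\le3\varepsilon$ afterward. Equation (S13) and $A_S^2\le A_S$ give

$$
\|P\Psi\|\le\|A_S\Psi\|+\|P(1-A_S)\|\le\sqrt{3\varepsilon}+Ke^{-cN}.
$$

Squaring proves Result 2.

### Excess energy in the GP equation

Let $J=\langle u^*(-i\partial_z-k)u\rangle$ and $w^2=\mathcal E_k[u]-E_g$. Along a solution of Eq. (10), $d(w^2)/dt=-2J\dot k$.

Because $|(-i\partial_z-k')u|\ge\big|\partial_z|u|\big|$ for every $k'$,

$$
\mathcal E_k[u]-J^2=\mathcal E_{k+J}[u]\ge\mathcal E_0[|u|]\ge E_g .
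$$

Thus $|J|\le w$, and

$$
|w(t)-w(t')|\le\int_{t'}^t|\dot k|\,dt'' . \tag{S15}
$$

Initially $w=0$, and the total variation of $k$ is $\Lambda=k+D/2$. The initial ground state is positive up to a constant phase. The solution is continuous in $z$ and $t$, so its winding number can change only when it develops a zero, as in a phase slip [15]. There are two cases.

*A zero has occurred.* At that time, $w\ge\kappa$ by the definition of $\kappa$. By Eq. (S15), the ramp had already used a variation of at least $\kappa$. At most $\Lambda-\kappa$ remains, so $w(t)\ge2\kappa-\Lambda$.

*No zero has occurred.* Then $u=|u|e^{i\vartheta}$ with periodic $\vartheta$. For $k\ge1$,

$$
\mathcal E_k[u]=\mathcal E_0[|u|]+k^2\big\langle|u|^2(\vartheta'/k-1)^2\big\rangle\ge\mathcal E_1\big[|u|e^{i\vartheta/k}\big].
$$

At $k=1$, each Fourier component has kinetic energy $(2n-1)^2\ge1$. For a density $\rho$ with $\langle\rho\rangle=1$, completing the square gives

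$$
\Big\langle B\rho\cos2z+\tfrac C2\rho^2\Big\rangle\ge\frac C2-\frac{B^2}{4C}. \tag{S16}
$$

The trial function $u=1$ shows that $E_g\le C/2$. Taking $B=\Omega$ then yields $w^2\ge1-\Omega^2/(4C)$. The two cases together prove Eq. (12).

It remains to estimate $\kappa$. Given $u$ with a zero, cut the period at that zero. Replace $|u|$ by its symmetric decreasing rearrangement $\varphi$ on $(0,\pi)$. Rearrangement preserves $\langle|u|^2\rangle$ and $\langle|u|^4\rangle$ and does not increase the kinetic energy [16]. By the Hardy-Littlewood inequality [16], it does not increase the lattice energy either, since $\cos2z$ increases symmetrically away from $\pi/2$. We may therefore assume $\varphi(0)=\varphi(\pi)=0$.

Set $\chi=\sin z\,\exp(\beta\cos2z)$ with $\beta=(C-\Omega)/8$. Then

$$
-\chi''/\chi=1+4\beta+8\beta\cos2z-4\beta^2\sin^22z .
$$

Integration by parts gives $\langle\varphi'^2+(\chi''/\chi)\varphi^2\rangle=\langle\chi^2[(\varphi/\chi)']^2\rangle\ge0$. With $\rho=\varphi^2$, it follows that

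$$
\mathcal E_0[\varphi]\ge1+4\beta-4\beta^2+\Big\langle C\rho\cos2z+\tfrac C2\rho^2\Big\rangle
\ge1+\frac{3C}4-\frac\Omega2-\frac{(C-\Omega)^2}{16}.
$$

The last step is Eq. (S16) with $B=C$. Subtracting $E_g\le C/2$ proves Eq. (13).
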